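\documentclass[reqno,11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{propx}[thmx]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\bg}{\bar g}
\newcommand{\bx}{\bar x}
\newcommand{\hh}{\hat h}
\newcommand{\hz}{\hat z}
\newcommand{\mr}{\mathbb R}
\newcommand{\ms}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
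\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ct}{\mathsf c}
\newcommand{\sh}{\mathsf h}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Necessary and sufficient local conditions for least energy solutions of the fractional Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X^{n+1},g^+)$ be asymptotically hyperbolic with conformal infinity $M$, where $n\ge2$, and let $\ga\in(0,1)$.
We determine when the geometry near $M$ guarantees a least energy solution of the $\ga$-Yamabe problem, regardless of the metric in the interior.
First, with no sign or decay assumption on the curvature, we give a necessary and sufficient condition in terms of $\lfloor n-2\ga\rfloor$ local invariants.
Second, if $R[g^+]\ge-n(n+1)$ near $M$, we show that the condition fails exactly when the sectional curvatures are $-1+o(\rho^{(n-2\ga)/2})$ and the scalar curvature is $-n(n+1)+o(\rho^{n-2\ga})$.
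Our results contain the local existence theorems of Kim--Musso--Wei and Kim, extend them to every order of vanishing of the curvature, and give their optimal ranges of dimensions.
\end{abstract}

\section{Introduction and the Main Results}
Let $\overline X$ be a compact connected smooth manifold of dimension $n+1\ge3$, with interior $X$ and boundary $M$.
A metric $g^+$ on $X$ is \emph{asymptotically hyperbolic} if, for a smooth defining function $\rho$ of $M$, the metric $\bg=\rho^2g^+$ is smooth on $\overline X$ and $|d\rho|_{\bg}=1$ on $M$.
The conformal class of $\hh=\bg|_{TM}$ is the \emph{conformal infinity}.
Each representative determines a \emph{geodesic} defining function, for which $|d\rho|_{\bg}=1$ near $M$, and $\rho$ will denote such a function.
We write $\pi$ and $H$ for the second fundamental form and the mean curvature of $M$ in $(\overline X,\bg)$.

Fix $\ga\in(0,1)$. We call $g^+$ \emph{admissible} if
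\begin{equation}\label{adm}
\lambda_1(-\Delta_{g^+})>\frac{n^2}4-\ga^2,\qquad\text{and } H=0\text{ on }M\text{ in case }\ga\ge\frac12 .
\end{equation}
Scattering theory \cite{GZ} then provides the fractional conformal Laplacian $P^\ga_{\hh}$.
The \emph{fractional Yamabe problem} of Gonz\'alez and Qing \cite{GQ} asks for a positive solution of $P^\ga_{\hh}u=cu^{(n+2\ga)/(n-2\ga)}$ on $M$ with $c\in\mr$.
A \emph{least energy solution} is one that attains
\[
\Lambda^\ga(g^+)=\inf_{u\in H^\ga(M)\setminus\{0\}}\frac{\int_MuP^\ga_{\hh}u\,dv_{\hh}}{\big(\int_M|u|^{\frac{2n}{n-2\ga}}dv_{\hh}\big)^{\frac{n-2\ga}n}} .
\]
Let $\Lambda^\ga(\ms^n)$ be the value for hyperbolic space.

\begin{propx}[\cite{GQ}; see also \cite{KMW}]\label{propA}
If $g^+$ is admissible, then $-\infty<\Lambda^\ga(g^+)\le\Lambda^\ga(\ms^n)$. A least energy solution exists whenever
\begin{equation}\label{strict}
\Lambda^\ga(g^+)<\Lambda^\ga(\ms^n).
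\end{equation}
\end{propx}

We measure the deviation from hyperbolic geometry by two quantities. The first is
\[
S=S[g^+]=R[g^+]+n(n+1).
\]
The second is the tensor $K=K[g^+]$ obtained by subtracting from the curvature tensor of $g^+$ the tensor of constant curvature $-1$.
Its norm $|K|=|K|_{g^+}$ is comparable to the largest value of $|\sec+1|$. Both $S$ and $|K|^2$ are smooth on $\overline X$ and vanish on $M$.

After the work of Gonz\'alez--Qing \cite{GQ} and Gonz\'alez--Wang \cite{GW}, Kim, Musso and Wei \cite{KMW} proved the next theorem with test functions modeled on those of Marques \cite{Ma} and Almaraz \cite{Al}.
The end-point dimensions, and this form of the hypothesis in (d), are due to Kim \cite{Ki}.

\begin{thmx}[\cite{KMW,Ki}]\label{thmB}
An admissible metric satisfies \eqref{strict} in each of the following cases.
\begin{itemize}\setlength\itemsep{0em}
\item[(a)] $\ga<1/2$ and $H<0$ somewhere.
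\item[(b)] $M$ is non-umbilic, $S=o(\rho^2)$, and either $n\ge4$ or $(n,\ga)=(3,1/2)$.
\item[(c)] $M$ is umbilic, $S=o(\rho^2)$, $R_{\rho\rho;\rho}[\bg]<0$ somewhere on $M$, and $n\ge3+2\ga$.
\item[(d)] $M$ is umbilic and not locally conformally flat, $S=o(\rho^4)$, and $n\ge4+2\ga$.
\end{itemize}
\end{thmx}

There are also global results for Poincar\'e--Einstein metrics.
If $M$ is locally conformally flat or $n=2$, then \eqref{strict} is derived in \cite{KMW} from a positive mass hypothesis.
Mayer--Ndiaye \cite{MN} and Ndiaye--Sire--Sun \cite{NSS} used the barycenter method to find solutions, which need not have least energy.
When $M$ has nonnegative Yamabe constant, the volume estimate of Wang--Zhou \cite{WZ} and Bishop--Gromov rigidity give \eqref{strict} unless $X$ is hyperbolic space.

Although $P^\ga_{\hh}$ depends on all of $X$, the hypotheses of Theorem \ref{thmB} concern only a collar of $M$.
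Let us say that $g^+$ \emph{forces a minimizer} if every admissible metric on $X$ that agrees with $g^+$ outside a compact set has a least energy solution.
Our purpose is to find all metrics with this property.

\begin{thm}\label{thm1}
Let $n\ge2$ and $\ga\in(0,1)$. For each integer $1\le j\le n-2\ga$ there is a universal polynomial $e_j$ in the Taylor coefficients of order at most $j$ of $\bg$, in Fermi coordinates at $y\in M$, with the following property. Set
\begin{equation}\label{poly}
\cP(y,\ep)=\sum_{1\le j<n-2\ga}e_j(y)\,\ep^j+e_{n-2\ga}(y)\,\ep^{n-2\ga}|\log\ep|,
\end{equation}
where the last term is present only for $\ga=1/2$. For every admissible $g^+$, these conditions are equivalent.
\begin{itemize}\setlength\itemsep{0em}
\item[(i)] $\liminf_{\ep\to0}\,\min_{y\in M}\ep^{2\ga-n}\,\cP(y,\ep)=-\infty$.
\item[(ii)] Every admissible metric that agrees with $g^+$ outside a compact set satisfies \eqref{strict}.
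\item[(iii)] $g^+$ forces a minimizer.
\end{itemize}
If they fail, then for some $\psi\in C_c^\infty(X)$ the metric $e^{\psi}g^+$ is admissible, and $\Lambda^\ga(e^\psi g^+)=\Lambda^\ga(\ms^n)$ is not attained.
\end{thm}

The $e_j$ are defined by a recursion of linear problems. Our second result decides condition (i) from the curvature, without computing them.

\begin{thm}\label{thm2}
There are constants $c_1,c_2>0$, depending only on $n\ge2$ and $\ga\in(0,1)$, such that the following statements hold for every admissible $g^+$.
\begin{itemize}\setlength\itemsep{0em}
\item[(1)] Suppose that at some $y\in M$ the first nonzero homogeneous term in the Taylor series of $S+c_1|K|^2$ has degree at most $n-2\ga$ and is nonnegative on $\{\rho\ge0\}$. Then $g^+$ forces a minimizer.
\item[(2)] Suppose that $S+c_2|K|^2\le C\rho^N$ near $M$ for some $C>0$ and $N>n-2\ga$. Then $g^+$ does not force a minimizer.
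\end{itemize}
\end{thm}

Under a scalar curvature bound near $M$, these two cases are exhaustive.

\begin{cor}\label{cor1}
Let $g^+$ be admissible, with $R[g^+]\ge-n(n+1)$ near $M$. Then $g^+$ fails to force a minimizer if and only if, as $\rho\to0$,
\begin{equation}\label{flat}
\sec[g^+]=-1+o\big(\rho^{\frac{n-2\ga}2}\big)\quad\text{and}\quad R[g^+]=-n(n+1)+o(\rho^{n-2\ga}).
\end{equation}
\end{cor}

\begin{cor}\label{cor2}
Let $g^+$ be admissible.
\begin{itemize}\setlength\itemsep{0em}
\item[(1)] Let $\ga<1/2$. Then $g^+$ forces a minimizer if $H<0$ somewhere, and does not if $H>0$ everywhere.
\item[(2)] If $M$ is non-umbilic and $S=o(\rho^2)$, then $g^+$ forces a minimizer if and only if $n\ge2+2\ga$.
\item[(3)] If $M$ is umbilic, its Weyl tensor is not identically zero, and $S=o(\rho^4)$, then $g^+$ forces a minimizer if and only if $n\ge4+2\ga$.
\end{itemize}
\end{cor}

\begin{rmk}\label{rmk}
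(1) Cases (a)--(d) of Theorem \ref{thmB} are instances of Theorem \ref{thm2} (1), with degrees $1,2,3,4$ respectively. See the end of Section \ref{sec_curv}.

\smallskip\noindent
(2) Higher degrees give new existence results even when $M$ is flat and totally geodesic.
Let $3\le k\le n/2$, and suppose that $\bg=d\rho^2+\exp(\rho^kA+b\rho^{2k}I)$ near a flat torus, where $A\ne0$ is a constant trace-free symmetric matrix and $b=k|A|^2/(8n(n+1-2k))$.
By \eqref{Sh} and \eqref{radial} below, $S=O(\rho^{4k})$ and $|K|$ is comparable to $\rho^k$.
Hence a minimizer is forced exactly when $2k\le n-2\ga$.

\smallskip\noindent
(3) We do not compute the best values of $c_1$ and $c_2$.
When (i) fails, a particular metric may still have a minimizer for global reasons, and we do not decide this.
The metric $e^\psi g^+$ need not inherit interior curvature bounds from $g^+$.
\end{rmk}

The closest precedents for Theorem \ref{thm2} (1) are the test functions of Brendle \cite{Br}, Brendle--Chen \cite{BC} and Chen \cite{Ch} for the Yamabe problem and its boundary versions. They exploit the Weyl tensor up to half the critical order, and the problem in \cite{Ch} corresponds to $\ga=1/2$ with umbilic boundary.
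As in those papers, we rely on a second variation that has a sign modulo diffeomorphisms.
Here, however, the bubble is not elementary and the interior metric cannot be changed conformally.
We instead attach a Lagrange multiplier to the scalar curvature, as Miao and Tam \cite{MT} do for the volume, and use a linearized form of Bartnik's quasi-spherical gauge \cite{Ba}.
This reduces the question to a one-dimensional inequality, which holds for all $\ga\in(0,1)$.
The necessity of (i) rests on a sharp trace inequality with a weak remainder, in the spirit of Li--Ricciardi \cite{LR} and Jin--Xiong \cite{JX}.

Section \ref{sec_red} constructs $\cP$, and Section \ref{sec_dich} proves Theorem \ref{thm1}.
The second variation is studied in Section \ref{sec_var}. In Section \ref{sec_curv} we deduce Theorem \ref{thm2} and the corollaries.
Appendix \ref{app} contains the one-dimensional inequality.

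\bigskip\noindent\textbf{Notations.}

\smallskip\noindent - We put $a=n/2-\ga$, $s=n/2+\ga$, $\lambda=as$ and $p=s/a$. Thus $2a=n-2\ga$.

\smallskip\noindent - We put $j_0=1$ if $\ga<1/2$ and $j_0=2$ otherwise, so that $j_0>2\ga$.

\smallskip\noindent - Points of $\mr^{n+1}_+$ are $x=(\bx,t)$ with $t>0$. Also $\jx=(1+|x|^2)^{1/2}$ and $A_i=\{2^{i-1}\le\jx\le2^{i+1}\}$ for $i\ge0$.

\smallskip\noindent - $\chi$ is a smooth radial cut-off function, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$.

\smallskip\noindent - $C$ is a positive constant that may change, and $\approx$ means comparability up to such constants.

\section{The Reduced Energy}\label{sec_red}
\subsection{Variational Background}
Let $\cH=W^{1,2}(X,\rho^{1-2\ga})$, let $\|\Phi\|_M$ be the $L^{p+1}(M,\hh)$ norm of the trace of $\Phi\in\cH$, and put
\[
J[\Phi]=\int_X\big(\rho^{1-2\ga}|\nabla\Phi|^2_{\bg}+E\Phi^2\big)dv_{\bg},\qquad E=\rho^{-1-s}(-\Delta_{g^+}-\lambda)\rho^a .
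\]
By \cite{CG,Ca} (see \cite[Section 1]{KMW}), admissible metrics satisfy $\Lambda^\ga(g^+)=\kappa_\ga\inf J[\Phi]/\|\Phi\|_M^2$ for a constant $\kappa_\ga>0$, and least energy solutions are traces of minimizers of this quotient.
We set $\mu=\Lambda^\ga(\ms^n)/\kappa_\ga$. Near $M$,
\begin{equation}\label{ES}
E=-a\rho^{-2\ga}\pa_\rho\log\sqrt{|\bg|},\qquad S=2n\rho\,\pa_\rho\log\sqrt{|\bg|}+\rho^2R[\bg]=-2n^2H\rho+O(\rho^2).
\end{equation}
Hence $E=O(\rho^{j_0-1-2\ga})$ and $S=O(\rho^{j_0})$.
For $N>2\ga$ put $|\Phi|_N^2=\int_X\rho^{N-1-2\ga}\Phi^2dv_{\bg}$.
By Hardy's inequality and Rellich's theorem this norm is compact relative to that of $\cH$. So, for $N,N'>2\ga$ and $\eta>0$,
\begin{equation}\label{ehr}
|\Phi|_N^2\le\eta\|\Phi\|_{\cH}^2+C_\eta|\Phi|_{N'}^2 .
\end{equation}

Both $J[\Phi]$ and $\|\Phi\|_M$ depend only on $g^+$ and $u=\rho^a\Phi$.
Indeed, let $u\in\rho^aC^\infty(\overline X)+\rho^sC^\infty(\overline X)$, and exhaust $X$ by the superlevel sets $\Omega$ of any smooth defining function.
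The outward $g^+$-normal derivative of $\log\rho$ on $\pa\Omega$ is $-1+O(\rho^2)$. Integration by parts therefore gives, with all terms taken in $g^+$,
\begin{equation}\label{intr}
J[\Phi]=\lim_{\Omega\uparrow X}\Big(\int_\Omega(|\nabla u|^2-\lambda u^2)+a\int_{\pa\Omega}u^2\Big),\qquad\|\Phi\|_M^{p+1}=\lim_{\Omega\uparrow X}\int_{\pa\Omega}|u|^{p+1}.
\end{equation}

By a \emph{perturbation} we mean a smooth compactly supported function $h$ on $\overline{\mr^{n+1}_+}$ with values in symmetric $n\times n$ matrices, such that $\pa_t\tr h=0$ at $t=0$ if $\ga\ge1/2$.
Let $g_h=t^{-2}(dt^2+(e^h)_{ij}dx^idx^j)$, so that $g_0$ is hyperbolic. For $g_h$ the functionals above become
\begin{gather*}
J_h[\Phi]=\int_{\mr^{n+1}_+}\Big[t^{1-2\ga}\big((\pa_t\Phi)^2+(e^{-h})_{ij}\pa_i\Phi\,\pa_j\Phi\big)-\frac a2t^{-2\ga}(\pa_t\tr h)\Phi^2\Big]e^{\frac12\tr h}dx,\\
\|\Phi\|_h^{p+1}=\int_{\mr^n}|\Phi|^{p+1}e^{\frac12\tr h}d\bx,\qquad\text{and we put}\qquad G(h,\Phi)=J_h[\Phi]-\mu\|\Phi\|_h^2 .
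\end{gather*}
They are invariant under $(h,\Phi)\mapsto(h(\ep\,\cdot),\ep^a\Phi(\ep\,\cdot))$.
Let $\cD$ be the completion of $C_c^\infty(\overline{\mr^{n+1}_+})$ in the norm $\|\Phi\|=J_0[\Phi]^{1/2}$. Define
\begin{gather*}
\|v\|_{(i)}^2=2^{-2ai}\int_{A_i}t^{1-2\ga}\big(|\nabla v|^2+\jx^{-2}v^2\big)dx,\qquad
\omega_i(h)=\sum_{|\alpha|\le2}2^{i|\alpha|}\sup_{2^{i-2}\le\jx\le2^{i+2}}|\pa^\alpha h|,\\
\|h\|_*=\sup_i\omega_i(h),\qquad[h]^2=\sum_i2^{-2ai}\omega_i(h)^2 .
\end{gather*}
Hardy's inequality and scaling give, for $v\in\cD$ and $N>2\ga$,
\begin{equation}\label{hardy}
\sum_i2^{2ai}\|v\|_{(i)}^2\approx\|v\|^2,\qquad\int_{A_i}t^{N-1-2\ga}v^2dx\le C2^{(N+2a)i}\|v\|_{(i)}^2 .
\end{equation}
On $A_i$ we have $t|\pa_t\tr h|\le C\omega_i(h)(t/\jx)^{j_0}$.
Consequently, if $\|h\|_*\le1$, the terms of degree at least $j$ in $h$ in the bilinear form $J_h(v,v')$ contribute over $A_i$ at most
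\begin{equation}\label{dyad}
C\omega_i(h)^j\,2^{2ai}\|v\|_{(i)}\|v'\|_{(i)} .
\end{equation}

Let $W\in\cD$ be the standard bubble, that is, the solution of $\operatorname{div}(t^{1-2\ga}\nabla W)=0$ with trace $\langle\bx\rangle^{-2a}$.
Let $r$ be the $g_0$-distance from $(0,1)$, so that $2\cosh r=\jx^2/t$.
Then $U=t^aW$ is the Poisson transform of a constant on the sphere at infinity. Thus it is a positive function of $r$, and
\begin{equation}\label{U}
U''+n\coth r\,U'+\lambda U=0,\qquad U=e^{-ar}F_1(e^{-2r})-b_0e^{-sr}F_2(e^{-2r}),
\end{equation}
where $b_0$ is a constant and $F_1,F_2$ are analytic near $0$ with $F_1(0)=F_2(0)=1$.
In particular $W\approx\jx^{-2a}$ and $\|\pa_{\bx}^\alpha W\|_{(i)}\le C_\alpha2^{-(2a+|\alpha|)i}$.

We use the stability theorem of Chen, Frank and Weth \cite{CFW} in its extension form:
\begin{equation}\label{cfw}
G(0,\Phi)\ge C^{-1}\inf_{\alpha\in\mr,\ \ep>0,\ x_0\in\mr^n}\big\|\Phi-\alpha\ep^{-a}W((\cdot-x_0)/\ep)\big\|^2\qquad(\Phi\in\cD).
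\end{equation}
This form follows by splitting $\Phi$ orthogonally into the least energy extension of its trace and a function with zero trace.
It implies that the Hessian of $G(0,\cdot)$ at $W$ has kernel $\cZ=\operatorname{span}\{W,x\cdot\nabla W,\pa_1W,\dots,\pa_nW\}$ and is coercive on every closed complement.
Fix a nonzero $O(n)$-invariant function $0\le\phi_0\in C_c^\infty(\mr^{n+1}_+)$. As the elements of $\cZ$ are analytic for $t>0$, the conditions
\begin{equation}\label{orth}
\int\phi_0Zv\,dx=0\quad\text{for all }Z\in\cZ
\end{equation}
define such a complement $\cD_\perp$.
The squared $L^{p+1}$ norm is $C^2$ away from $0$. Hence, for a small $r_0=r_0(n,\ga)$ and $\|h\|_*\le r_0$, the function $v\mapsto G(h,W+v)$ is uniformly convex on the ball of radius $r_0$ in $\cD_\perp$.
The \emph{reduced energy} is
\[
\cE(h)=\min\{G(h,W+v):v\in\cD_\perp,\ \|v\|\le r_0\}.
\]

\subsection{The Linearized Problem}
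Let $\cS^\beta$ consist of the functions with $\|\pa_{\bx}^\alpha v\|_{(i)}\le C_\alpha2^{(\beta-|\alpha|)i}$ for all $\alpha$ and $i$.
By the trace and Sobolev inequalities, their traces satisfy $|\pa_{\bx}^\alpha v|\le C_\alpha\langle\bx\rangle^{\beta-|\alpha|}$.
Let $\cS_*^\beta$ consist of the linear functionals $F$ on $C_c^\infty(\overline{\mr^{n+1}_+})$ with
\[
|\langle\pa_{\bx}^\alpha F,\phi\rangle|\le C_\alpha2^{(2a+\beta-|\alpha|)i}\|\phi\|_{(i)}\quad\text{whenever }\operatorname{supp}\phi\subset A_i .
\]
Write $\cL_0v=J_0(v,\cdot)$, and let $\cL$ be half the Hessian of $G(0,\cdot)$ at $W$.
Then $(\cL-\cL_0)v$ is a linear combination of the boundary functions $W^{p-1}v$ and $(\int_{\mr^n}W^pv)W^p$. So $\cL-\cL_0$ maps $\cS^\beta$ to $\cS_*^{\beta-2\ga}$ for $-2a<\beta<0$.

\begin{lemma}\label{lin}
Let $-2a<\beta<0$. Then $\cL_0:\cS^\beta\to\cS_*^\beta$ is bijective. For each $F\in\cS_*^\beta$ there is a unique $v\in\cS^\beta$ that satisfies \eqref{orth} and $\cL v-F\in\phi_0\cZ$.
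\end{lemma}
\begin{proof}
Bounds on $\bx$-derivatives follow from the equation by difference quotients on rescaled annuli. So we may work in the Banach spaces defined by the conditions with $\alpha=0$.

Write $F=\sum F_i$ with $F_i$ supported in $A_i$, and solve $\cL_0v_i=F_i$ in $\cD$. Then $\|v_i\|\le C2^{(a+\beta)i}$.
After even reflection in $t$, local boundedness \cite{FKS} and Caccioppoli's inequality give $\|v_i\|_{(j)}\le C2^{\beta i}$ for $j\le i$.
Applied to the Kelvin transform $|x|^{-2a}v_i(x/|x|^2)$, they give $\|v_i\|_{(j)}\le C2^{\beta i-2a(j-i)}$ for $j\ge i$.
Thus $\sum v_i$ is a solution in $\cS^\beta$. Local boundedness on large balls gives uniqueness, since $\beta<0$.

The operator $\cL-\cL_0$ is compact, by the gain in decay and the local compactness of the trace into $L^2$.
Hence the system $\cL v+\phi_0Z=F$, \eqref{orth} for $(v,Z)\in\cS^\beta\times\cZ$ is Fredholm of index zero.
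If $F=0$, repeated use of the first assertion lowers $\beta$ below $-a$, so $v\in\cD_\perp$. Testing with $v$ gives $v=0$, and then $Z=0$.
\end{proof}

\subsection{Expansion of the Energy}
A \emph{chart} at $y\in M$ consists of a representative of $[\hh]$ equal to $\hh$ at $y$, its geodesic defining function $t$, and coordinates $\bx$ on $M$ that are centered and orthonormal at $y$, extended along the normal geodesics.
In a chart $g^+=g_h$ near $0$, with $h(0)=0$.
We use smooth families of charts parametrized by the orthonormal frames of $(M,\hh)$, and suppress the frame from the notation. Fermi coordinates form one such family.
For a small fixed $\delta>0$ and $\ep\to0$, put
\[
R=\delta/\ep,\qquad h_{y,\ep}(x)=\chi(x/R)\,h(\ep x).
\]
Then $\|h_{y,\ep}\|_*\le C\delta$, with $C$ independent of $\delta$.

\begin{prop}\label{exp}
There are universal polynomials $e_j$ in the Taylor coefficients of $h$ of order at most $j$ such that, with $\cP$ as in \eqref{poly}, the following holds for each small $\delta$, uniformly in $y$ as $\ep\to0$.
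There is $\Phi_{y,\ep}\in W+\cD_\perp$, supported in $\{|x|\le R\}$, such that
\begin{gather}
\|\Phi_{y,\ep}-W\|_{(i)}\le C2^{-2ai}\min\{\ep2^i,1\},\label{e1}\\
G(h_{y,\ep},\Phi_{y,\ep})=\cP(y,\ep)+O(\ep^{2a}),\label{e2}\\
G(h_{y,\ep},W+v)\ge\cP(y,\ep)+C^{-1}\|W+v-\Phi_{y,\ep}\|^2-C\ep^{2a}\label{e3}
\end{gather}
for $v\in\cD_\perp$ with $\|v\|\le r_0$. In particular $\cE(h_{y,\ep})=\cP(y,\ep)+O(\ep^{2a})$. The constants may depend on $\delta$.
\end{prop}
\begin{proof}
Let $h_j$ be the homogeneous Taylor term of $h$ of degree $j$. Put $d=\lfloor a\rfloor$ and $m=\lfloor2a\rfloor<n$.

\medskip\noindent\textsc{Step 1 (Correction terms).}
If $\Phi$ has nonnegative trace and $I=\|\Phi\|_h^{p+1}$, then
\begin{equation}\label{EL}
\tfrac12D_\Phi G(h,\Phi)\phi=J_h(\Phi,\phi)-\mu I^{\frac{1-p}{1+p}}\int_{\mr^n}\Phi^p\phi\,e^{\frac12\tr h}d\bx .
\end{equation}
Insert the formal series $\sum\ep^jh_j$ and $W+\sum\ep^jv_j$, where $v_j\in\cS^{j-2a}$.
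The coefficient of $\ep^j$ in the integrand of $I$ is $O(\langle\bx\rangle^{j-2n})$, which is integrable for $j\le m$.
By \eqref{dyad}, the coefficient of $\ep^j$ in \eqref{EL} is $\cL v_j-F_j$, where $F_j\in\cS_*^{j-2a}$ is a polynomial expression in $h_1,\dots,h_j,v_1,\dots,v_{j-1}$.
For $j=1,\dots,d$ we define $v_j$ by Lemma \ref{lin} with $F=F_j$. It depends polynomially on $h_1,\dots,h_j$.

The $v_j$ are asymptotically homogeneous:
\begin{equation}\label{hom}
v_j(2\,\cdot)-2^{j-2a}v_j\in\cS^{j-2a-\ga}.
\end{equation}
For $v_0=W$ this follows from \eqref{U}.
In the equation for $\cL_0v_j$, the boundary terms and the term in $\phi_0\cZ$ belong to $\cS_*^{j-2a-2\ga}$. The other terms are operators with homogeneous coefficients applied to $v_0,\dots,v_{j-1}$.
Since $\cL_0$ is homogeneous, \eqref{hom} follows by induction from Lemma \ref{lin}. Now set
\[
\Phi_{y,\ep}=\chi(2x/R)\Big(W+\sum_{j=1}^d\ep^jv_j\Big).
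\]
It lies in $W+\cD_\perp$ and satisfies \eqref{e1}, so it tends to $W$ in $\cD$.

\medskip\noindent\textsc{Step 2 (The residual).}
For small $\delta$ we have $\sum\ep^j|v_j|\le W/2$ on $\{t=0,\,|\bx|\le R\}$. So Taylor's formula applies there to the powers of $W+\sum\ep^jv_j$.
In particular $I$ is a polynomial of degree $m$ in $\ep$, up to an error $O(\ep^{m+1}|\log\ep|)$.
Consider \eqref{EL} at $(h_{y,\ep},\Phi_{y,\ep})$, modulo $\phi_0\cZ$.
On $A_i$ its norm in $\cD^*$ is $O(2^{-ai}(\ep2^i)^{d+1})$ if $2^i\le R/4$, by the choice of the $v_j$, and $O(2^{-ai})$ otherwise.
Since $d+1>a$, its norm as a functional on $\cD_\perp$ is $O(\ep^a)$. By uniform convexity, \eqref{e3} follows from \eqref{e2}.

\medskip\noindent\textsc{Step 3 (The energy).}
In $J_{h_{y,\ep}}[\Phi_{y,\ep}]$, the region $|x|\ge R/2$ contributes $O(\ep^{2a})$. In the remaining region we expand the integrand in $\ep$ to order $m$.
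By \eqref{dyad}, the remainder contributes at most $C\sum_{2^i\le2R}2^{-2ai}(\ep2^i)^{m+1}=O(\ep^{2a})$, and the coefficient of $\ep^j$ has $L^1$ norm $O(2^{(j-2a)i})$ on $A_i$.
If $j<2a$, extending its integral to $\mr^{n+1}_+$ changes the energy by $O(\ep^jR^{j-2a})=O(\ep^{2a})$.
If $j=2a$, then by \eqref{hom} its integrals over $\{2^i\le|x|\le2^{i+1}\}$ converge geometrically as $i\to\infty$. Their sum is thus a constant times $|\log\ep|$, plus $O(1)$.
Together with the expansion of $I$, this defines the $e_j$ and proves \eqref{e2}.
\end{proof}

The construction is $O(n)$-equivariant. In Fermi coordinates the $e_j$ are therefore smooth functions on $M$.

\section{Existence and Non-existence of Minimizers}\label{sec_dich}
We prove Theorem \ref{thm1} for an arbitrary smooth family of charts. In particular, condition (i) does not depend on the family.

\subsection{A Sharp Trace Inequality}
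Fix exponents with $\max\{2a,2\ga\}<N<N'<n$.

\begin{prop}\label{trace}
If condition \textnormal{(i)} fails, there is $T>0$ such that
\[
\mu\|\Phi\|_M^2\le J[\Phi]-|\Phi|_N^2+T|\Phi|_{N'}^2\qquad\text{for all }\Phi\in\cH .
\]
\end{prop}
\begin{proof}
By hypothesis $\cP(y,\ep)\ge-C\ep^{2a}$ for all $y$ and small $\ep$. If no such $T$ exists, there are $\Phi_j\ge0$ with
\begin{equation}\label{contra}
J[\Phi_j]-|\Phi_j|_N^2+j|\Phi_j|_{N'}^2<\mu\|\Phi_j\|_M^2 .
\end{equation}

\noindent\textsc{Step 1 (Concentration).}
By \eqref{ehr}, for large $j$ the left side is at least $C^{-1}\|\Phi_j\|_{\cH}^2+\frac j2|\Phi_j|_{N'}^2$.
We may thus normalize $\|\Phi_j\|_M=\|W\|_0$, and then $\Phi_j\rightharpoonup0$ in $\cH$.
Along a subsequence, $\Phi_j^{p+1}dv_{\hh}$ and $\rho^{1-2\ga}|\nabla\Phi_j|^2dv_{\bg}$ converge to measures $m_1$ and $m_2$ with $m_2(\overline X)\le\mu\,m_1(M)^{2/(p+1)}$.
By the concentration-compactness lemma \cite{Li}, $m_1$ is purely atomic and $m_2(\{y\})\ge\mu\,m_1(\{y\})^{2/(p+1)}$ for every $y$.
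Strict concavity shows that both measures are supported at one point $y_\infty$.

Choose smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1=1$ near $y_\infty$ and $\chi_1$ is supported in the ball $|x|<\delta/2$ of a chart at $y_\infty$.
In this chart $G(0,\chi_1\Phi_j)\to0$.
By \eqref{cfw}, $\chi_1\Phi_j$ is $o(1)$-close to a bubble with center $y_j\to y_\infty$ and scale $\ep_j\to0$.
Choose frames smoothly near $y_\infty$, and let $\Psi_j$ be $\chi_1\Phi_j$ written in the chart at $y_j$ and rescaled by $\ep_j$. Then $\Psi_j\to W$ in $\cD$.

We may arrange that $\Psi_j\in\alpha_j(W+\cD_\perp)$ with $\alpha_j\to1$.
Indeed, replace $(y_j,\ep_j)$ by $(y_j+\ep_jx_0,b\ep_j)$. The new $\Psi_j$ converges to $b^aW(x_0+b\,\cdot)$, uniformly for $(x_0,b)$ near $(0,1)$.
So the $\cZ$-component of $\alpha^{-1}\Psi_j-W$, a continuous function of $(x_0,b,\alpha)$, converges uniformly to a local diffeomorphism that vanishes at $(0,1,1)$.
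By degree theory it has zeros tending to $(0,1,1)$.

\medskip\noindent\textsc{Step 2 (Size of the remainder).}
Let $B_j$ be $\chi_1$ times the function on $X$ that corresponds to $\alpha_j\Phi_{y_j,\ep_j}$. Put
\[
w_j=\Phi_j-B_j,\qquad d_j^2=\|\Psi_j-\alpha_j\Phi_{y_j,\ep_j}\|^2+\|\chi_2\Phi_j\|_{\cH}^2 .
\]
Then $d_j\to0$. Since $\Phi_j=\chi_1^2\Phi_j+\chi_2^2\Phi_j$, we have $\|w_j\|_{\cH}\le Cd_j$.
From \eqref{e1}, \eqref{hardy} and $N>2a$ we get $|B_j|_N+|B_j|_{N'}\le C\ep_j^a$.
On the support of $\chi_2$, the $\cH$-norm of $B_j$ and the $L^{p+1}$ norm of its trace are $O(\ep_j^a)$. We use the identity
\[
J[\Phi_j]=J[\chi_1\Phi_j]+J[\chi_2\Phi_j]-\int_X\rho^{1-2\ga}\big(|\nabla\chi_1|^2+|\nabla\chi_2|^2\big)\Phi_j^2dv_{\bg} .
\]
By \eqref{e3}, \eqref{ehr} and the trace inequality, respectively,
\begin{gather*}
J[\chi_1\Phi_j]-\mu\|\chi_1\Phi_j\|_M^2\ge C^{-1}\|\Psi_j-\alpha_j\Phi_{y_j,\ep_j}\|^2-C\ep_j^{2a},\\
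J[\chi_2\Phi_j]\ge C^{-1}\|\chi_2\Phi_j\|_{\cH}^2-C|\Phi_j|_{N'}^2,\qquad
\|\Phi_j\|_M^2-\|\chi_1\Phi_j\|_M^2\le C(\ep_j^n+d_j^{p+1}).
\end{gather*}
Applying \eqref{ehr} to $w_j$, we bound both the last integral in the identity and $|\Phi_j|_N^2$ by $\eta d_j^2+C_\eta(\ep_j^{2a}+|\Phi_j|_{N'}^2)$.
For small $\eta$ and large $j$, \eqref{contra} now yields
\begin{equation}\label{small}
d_j^2+j|\Phi_j|_{N'}^2\le C\ep_j^{2a}.
\end{equation}

\noindent\textsc{Step 3 (Conclusion).}
In the chart at $y_\infty$, let $\Omega_\varrho=\{|\bx|\le\varrho\le t\le2\varrho\}$ with $\varrho$ small. By \eqref{small} and Hardy's inequality,
\[
\ep_j^{-2a}\int_{\Omega_\varrho}t^{-1-2\ga}\Phi_j^2dx\to0,\qquad\ep_j^{-2a}\int_{\Omega_\varrho}t^{-1-2\ga}w_j^2dx\le C,
\]
with $C$ independent of $\varrho$.
By \eqref{e1} and $W\approx\jx^{-2a}$, the same quantity for $B_j=\Phi_j-w_j$ is at least $C^{-1}\varrho^{-2a}$ for large $j$. This is impossible when $\varrho$ is small.
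\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Assume (i), and let an admissible metric agree with $g^+$ outside a compact set.
Take $\delta$ so small that the balls $|x|\le2\delta$ of all charts avoid this set.
By \eqref{e2}, $G(h_{y,\ep},\Phi_{y,\ep})<0$ for some $y$ and some small $\ep$. Scaling back gives a test function that proves (ii).
Proposition \ref{propA} shows that (ii) implies (iii).

Now suppose that (i) fails, and let $T$ be as in Proposition \ref{trace}. In this paragraph $\Delta$, $\nabla$ and $dv$ refer to $g^+$.
As $0<N'<n$, the equation $-\Delta\psi_0=\rho^{N'}$ has a solution with $|\psi_0|+|\nabla\psi_0|\le C\rho^{N'}$ \cite{GL}. It is positive by the maximum principle.
Put $\psi_1=-(T+1)(1-\chi(\rho/\varrho))\psi_0\le0$, which has compact support in $X$. For small $\varrho>0$,
\[
\Delta\psi_1\ge(T+1)\rho^{N'}-C\rho^{N'}\mathbf 1_{\{\rho\le2\varrho\}}\ge(T+1)\rho^{N'}-\rho^N .
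\]
Let $J'$ be the energy of $g'=e^{4\psi_1/(n-1)}g^+$. By \eqref{intr}, integration by parts and Proposition \ref{trace},
\begin{align*}
J'[\Phi]&=J[e^{\psi_1}\Phi]+\int_X\Big(\Delta\psi_1+|\nabla\psi_1|^2+\lambda\big(1-e^{\frac{4\psi_1}{n-1}}\big)\Big)(e^{\psi_1}\rho^a\Phi)^2dv\\
&\ge\mu\|\Phi\|_M^2+|e^{\psi_1}\Phi|_{N'}^2 .
\end{align*}
In particular, the quadratic form of $-\Delta_{g'}-\lambda$ dominates $C^{-1}\int\rho^{N'}u^2dv$ on $C_c^\infty(X)$, and hence on $W^{1,2}(X,g')$.
So $-\Delta_{g'}$ has no eigenvalue in $(-\infty,\lambda]$. Its essential spectrum is $[n^2/4,\infty)$ \cite{Maz}, and therefore $g'$ is admissible.
Finally, $J'[\Phi]>\mu\|\Phi\|_M^2$ for every $\Phi\ne0$.
With Proposition \ref{propA}, this shows that $\Lambda^\ga(g')=\Lambda^\ga(\ms^n)$ and that it is not attained. Thus (iii) fails. \qed

\section{The Second Variation at the Hyperbolic Metric}\label{sec_var}
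\subsection{A Multiplier for the Scalar Curvature}
Write $\si=\sinh r$ and $\ct=\coth r$, so that $g_0=dr^2+\si^2g_{\ms^n}$. Define
\[
f(r)=\cosh r\int_r^\infty\frac{U'(\varrho)^2+\lambda U(\varrho)^2}{2n}\,\frac{\sinh\varrho}{\cosh^2\varrho}\,d\varrho .
\]
This is a smooth positive function on hyperbolic space. Differentiation and \eqref{U} give
\begin{equation}\label{f}
2n(f-\ct f')=U'^2+\lambda U^2,\qquad f''-\ct f'=U'^2 .
\end{equation}
Moreover $f\approx e^{-2ar}$, so $f\,dv_{g_0}\approx t^{-1-2\ga}\jx^{-4a}dx$ and
\begin{equation}\label{fint}
\int_{A_i}f\,(t/\jx)^Ndv_{g_0}\approx2^{-2ai}\qquad(N>2\ga).
\end{equation}
With $R[e^h]$ the scalar curvature of the slices $t=\text{const}$, formula \eqref{ES} reads
\begin{equation}\label{Sh}
S[g_h]=t^2R[e^h]-t^2\pa_t^2\tr h+nt\,\pa_t\tr h-\frac{t^2}4\Big((\pa_t\tr h)^2+\tr\big((e^{-h}\pa_te^h)^2\big)\Big).
\end{equation}
We denote by $DS$ and $DK$ the linearizations of $S$ and $K$ at $g_0$. Consider
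\[
\cF(h,\Phi)=G(h,\Phi)+\int f\,S[g_h]\,dv_{g_h},
\]
and let $Q(h,v)$ be the coefficient of $\tau^2$ in $\cF(\tau h,W+\tau v)$.

\begin{prop}\label{second}
\textnormal{(1)} The first variation of $\cF$ at $(0,W)$ vanishes.

\smallskip\noindent\textnormal{(2)} Let $\Theta$ be a smooth $4$-tensor with compact support in $\{t>0,\,|x|>3\}$, and let $\Theta_i$ be its image under the isometry $x\mapsto2^ix$ of $g_0$.
Every perturbation $h$ with $DS(h)=0$ satisfies
\[
\inf_{v\in\cD}Q(h,v)\le-C_\Theta^{-1}\sum_{i\ge0}2^{-2ai}\Big(\int\langle DK(h),\Theta_i\rangle\,dv_{g_0}\Big)^2 .
\]
\end{prop}

\subsection{Computation of the Second Variation}
\begin{proof}[Proof of Proposition \ref{second}]
We pass to the ball model, where $\rho=2e^{-r}$. In this proof $\nabla$, $\Delta$, $\operatorname{div}$ and norms of tensors on spheres refer to the unit sphere. Also $\nabla^s$ is the symmetrized derivative and $^\circ$ is the trace-free part.

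\medskip\noindent\textsc{Step 1 (Invariance).}
By \eqref{intr}, $\cF$ is defined on all pairs $(g,u)$ such that $\rho^2g$ is a smooth metric on the closed ball, $S[g]=O(\rho^{j_0})$, and $u\in\rho^aC^\infty+\rho^sC^\infty$.
Along a smooth curve $(g_\tau,u_\tau)$ of such pairs, the limits in \eqref{intr} may be differentiated in $\tau$.
At $(g_0,U)$ the velocity $k$ of $g_\tau$ satisfies
\begin{equation}\label{vel}
\rho^2k\text{ is smooth on the closed ball},\qquad DS(k)=O(\rho^{j_0}).
\end{equation}
The difference of the accelerations of two curves with the same velocity also satisfies \eqref{vel}.
Hence, once the first variation is shown to vanish for all $k$ as in \eqref{vel}, the second derivative of $\cF$ depends only on the velocity.
The first variation in $u$ vanishes because $W$ minimizes $G(0,\cdot)$.

Let $V$ be a smooth vector field on the closed ball, tangent to the boundary, with flow $\varphi_\tau$.
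Pulling the curve back by $\varphi_{-\tau}$ changes $k$ to $k-\mathrm{Lie}_Vg_0$. It changes $\cF$ only by $\int(f\circ\varphi_\tau-f)S[g_\tau]dv_{g_\tau}$.
This is $O(\tau^2)$ in general, and $O(\tau^3)$ if $DS(k)=0$. So in both parts of the proposition we may subtract $\mathrm{Lie}_Vg_0$ from $k$.

\medskip\noindent\textsc{Step 2 (Choice of gauge).}
On each sphere $r=\text{const}$, decompose the tangential part of $k$ as $\si^2(\eta+\mathrm{Lie}_{V_0}g_{\ms^n}+2\phi g_{\ms^n})$, where $\tr\eta=0$, $\operatorname{div}\eta=0$, and $V_0$ is orthogonal to the conformal Killing fields.
With $V=V_0+\phi\tanh r\,\pa_r$, the tensor $k-\mathrm{Lie}_Vg_0$ is the velocity of
\[
g_\tau=(1+\tau\nu)^2dr^2+\si^2(e^{\tau\eta})_{ij}(d\vartheta^i+\tau B^idr)(d\vartheta^j+\tau B^jdr)
\]
for a function $\nu$ and a tangential vector field $B$. Here $\vartheta$ denotes coordinates on $\ms^n$.
At infinity $\nu,B,\eta$ are smooth in $e^{-r}$, and $B=O(e^{-r})$.

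Near the center, $\nu$, $rB$ and $\eta$ are smooth on $[0,1]\times\ms^n$, but $V$ need not be smooth on the ball.
To handle this, cut off $V$ and the variation of $u$ in $\{r<\varrho\}$, and interpolate in $\{r<2\varrho\}$ between $g_\tau$ and a curve that is linear in $\tau$.
The resulting variations are bounded there, with $j$-th derivatives $O(\varrho^{-j})$. So this ball and the boundary terms on it contribute $O(\varrho^{n-1})$ below. We let $\varrho\to0$ and omit these terms.

The spheres have area element $\si^nd\vartheta$ for $g_\tau$. Put $\beta=-\operatorname{div}B$ and $\kappa=\beta-n\ct\nu$. Their mean curvature and shape operator are
\begin{equation}\label{shape}
\mathsf H=\frac{n\ct+\tau\beta}{1+\tau\nu}=n\ct+\frac{\tau\kappa}{1+\tau\nu},\qquad
\mathsf A=\ct I+\tau\mathsf A_1+O(\tau^2),\quad\mathsf A_1=\tfrac12\eta'-\nabla^sB-\ct\nu I .
\end{equation}
By \cite[Chapter 4]{Be}, their scalar curvature is $R_\Sigma=\si^{-2}(n(n-1)+\tau^2R_2+O(\tau^3))$, where $\int_{\ms^n}R_2=-\frac14\int_{\ms^n}(|\nabla\eta|^2+2|\eta|^2)$.
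With $\mathsf n=(\pa_r-\tau B)/(1+\tau\nu)$ the unit normal, the Gauss and Riccati equations give
\begin{equation}\label{gauss}
R[g_\tau]=R_\Sigma+\mathsf H^2-|\mathsf A|^2-2\operatorname{div}_{g_\tau}(\mathsf H\mathsf n)-\frac{2\tau\Delta_\Sigma\nu}{1+\tau\nu}.
\end{equation}
In particular,
\begin{equation}\label{constraint}
-\tfrac12DS(k)=\kappa'+(n+1)\ct\kappa+\si^{-2}(\Delta+n)\nu .
\end{equation}
Hence \eqref{vel} implies $\kappa=O(e^{-j_0r})$ and $\nu=O(e^{-r})$. Then $S[g_\tau]=O(\rho^{j_0})$, so the curve $g_\tau$ is of the kind allowed in Step 1.

\medskip\noindent\textsc{Step 3 (Expansion).}
Take $u=U+\tau U'\xi$, where $\xi$ has mean zero on each sphere and is smooth in $e^{-r}$ at infinity. By \eqref{gauss}, the integral of $|du|^2_{g_\tau}-\lambda u^2+fS[g_\tau]$ over $\{r<r_1\}$ equals
\begin{multline*}
\int_0^{r_1}\!\!\int_{\ms^n}\si^n\Big\{(1+\tau\nu)\Big[f\big(R_\Sigma+n(n+1)-|\mathsf A^\circ|^2\big)+|\nabla_\Sigma u|^2-\lambda u^2\Big]\\
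+\frac{(u'-\tau Bu)^2+\frac{n-1}nf(n\ct+\tau\beta)^2+2f'(n\ct+\tau\beta)}{1+\tau\nu}\Big\}-2\int_{r=r_1}\si^nf\,\mathsf H .
\end{multline*}
The $\tau$-dependent part of the last term is $O(e^{(2\ga-j_0)r_1})$ and tends to $0$.
For $\xi=0$, the coefficient of $\tau$ in the braces is $\nu(2nf-2n\ct f'-U'^2-\lambda U^2)+2\beta((n-1)\ct f+f')$.
It integrates to zero by \eqref{f} and $\int_{\ms^n}\beta=0$. This proves (1).

For the coefficient of $\tau^2$, differentiate \eqref{U} to get $(\si^nU'')'=\si^n(n\si^{-2}-\lambda)U'$. Therefore
\[
\int_0^{r_1}\si^n\big((U'\xi)'^2-\lambda U'^2\xi^2\big)=\int_0^{r_1}\si^nU'^2(\xi'^2-n\si^{-2}\xi^2)+\si^nU'U''\xi^2\big|_{r=r_1}.
\]
Add the term $a\int_{\pa\Omega}u^2$ of \eqref{intr}. The boundary terms become $\si^nU'(U''+aU')\int_{\ms^n}\xi^2$, which by \eqref{U} tends to $as\,b_1\int_{\ms^n}\xi(\infty)^2$ with $b_1=2^{1-n}\ga b_0$.
On the other hand, $\mu\|W\|_0^2=J_0[W]=|\ms^n|\lim\si^nU(U'+aU)=b_1|\ms^n|$, and $u/U\to1-\tau a\xi(\infty)$.
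So the coefficient of $\tau^2$ in $\mu\|\cdot\|_M^2$ is $pa^2b_1\int_{\ms^n}\xi(\infty)^2$. As $pa^2=as$, the two contributions cancel.
By \eqref{U}, the terms linear in $\xi$ integrate to $-2\iint\si^nU'^2(\nu\xi'+\kappa\xi)$. We obtain
\begin{multline}\label{Q}
Q=\int_0^\infty\!\!\int_{\ms^n}\si^n\Big\{U'^2\Big[(\xi'-\nu)^2+\frac{|\nabla\xi|^2-n\xi^2}{\si^2}-2\kappa\xi\Big]+\frac{n-1}nf\kappa^2-2f'\nu\kappa\\
-f|(\nabla^sB)^\circ|^2-\frac f4\Big(|\eta'|^2+\frac{|\nabla\eta|^2+2|\eta|^2}{\si^2}\Big)\Big\}.
\end{multline}

\noindent\textsc{Step 4 (Spherical harmonics).}
Assume now that $DS(k)=0$. Write $B=\nabla b+B^\perp$ with $\operatorname{div}B^\perp=0$.
The field $B^\perp$ contributes only $-f|\nabla^sB^\perp|^2$ to the braces in \eqref{Q}.
Expand $\nu,b,\xi$ in orthonormal spherical harmonics. The modes decouple, and we keep the same letters for the coefficients of one mode, of degree $\ell$ and eigenvalue $L=\ell(\ell+n-1)$. Then
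\[
\beta=Lb,\qquad\int_{\ms^n}|(\nabla^2b)^\circ|^2=\frac{n-1}nL(L-n)b^2,\qquad\si^2(\kappa'+(n+1)\ct\kappa)=(L-n)\nu .
\]
If $\ell=0$, then $\kappa=-n\ct\nu$, so $\kappa$ is a multiple of $\si^{-n-1}\tanh r$. If $\ell=1$, it is a multiple of $\si^{-n-1}$.
Since $\kappa=O(1/r)$ at the center and $n\ge2$, we have $\kappa=0$ in both cases.
Thus the mode $\ell=0$ vanishes. The modes $\ell=1$ contribute zero if we choose $\xi'=\nu$.

Let $\ell\ge2$, and put
\[
z=\frac{\si^2\kappa}{L-n},\qquad\hz=\ct z,\qquad\zeta=\xi-z,\qquad\varsigma=1-\frac nL\ge\frac12 .
\]
The constraint becomes $\nu=z'+(n-1)\ct z$. We have $z=O(r)$ at $0$, and $z=O(e^{-r})$ at infinity because $\nu=O(e^{-r})$.
Completing the square and using $\beta=\kappa+n\ct\nu$, we write the braces in \eqref{Q} as
\[
U'^2\Big[(\zeta'-(n-1)\hz)^2+\frac{L-n}{\si^2}(\zeta^2-z^2)\Big]-n(n-1)\varsigma f\ct^2\nu^2+\frac{n-1}Lf\kappa^2-2F\nu\kappa,
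\]
where $F=(n-1)\varsigma\ct f+f'$. Integration by parts gives
\[
\int2\si^nF\nu\kappa=(L-n)\int\si^{n-2}(n\ct F-F')z^2 .
\]
Using $f''=\ct f'+U'^2$, we find that the terms without $\zeta$ add up to
\[
-n(n-1)\varsigma\int\si^n\Big[f\ct^2\nu^2+\si^{-2}\big((L-n)f\ct^2+\ct f'\big)z^2\Big].
\]
Now $\ct\nu=\hz'+(n-1)\ct\hz+\si^{-2}z$, and a second integration by parts gives
\[
\int2\si^{n-2}fz\big(\hz'+(n-1)\ct\hz\big)=\int\si^{n-2}\big(nf\ct^2-\ct f'-\si^{-2}f\big)z^2 .
\]
Hence the mode contributes
\begin{equation}\label{mode}
\int_0^\infty\si^nU'^2\Big[(\zeta'-(n-1)\hz)^2+\frac{L-n}{\si^2}\zeta^2\Big]dr-n(n-1)\varsigma\,\cN(\hz),
\end{equation}
where
\[
\cN(\hz)=\int_0^\infty\si^nf\Big[\big(\hz'+(n-1)\ct\hz\big)^2+\frac L{\si^2}\hz^2\Big]dr .
\]
By Lemma \ref{ode}, the infimum of \eqref{mode} over $\zeta$ is at most $-C^{-1}\cN(\hz)$, with $C$ independent of $\ell$.
Also $\int_1^\infty\si^nf(\nu^2+L\si^{-2}z^2)\le C\cN(\hz)$.

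Let $\nu_*,\tilde\nu,\tilde z$ be the functions whose coefficients are $\nu,\nu/L,\varsigma z$ for $\ell\ge2$, and zero otherwise. Put
\[
\Xi=\big(\nu_*,\ \nabla^2\tilde\nu,\ \si^{-1}\nabla\tilde z,\ \nabla^sB^\perp,\ \eta',\ \si^{-1}\nabla\eta,\ \si^{-1}\eta\big).
\]
Choose $\xi$ almost optimally in finitely many modes, and let $\xi=0$ in the others. The latter contribute the tail of a convergent series. We conclude that
\begin{equation}\label{coer}
\inf_{v\in\cD}Q(h,v)\le-C^{-1}\int_{\{r\ge1\}}f|\Xi|^2dv_{g_0}.
\end{equation}

\noindent\textsc{Step 5 (Recovering the curvature).}
Since $K[g_0]=0$, the tensor $DK(h)$ is unchanged by the choice of gauge.
By the Gauss, Codazzi and Riccati equations, its orthonormal components are linear combinations of the components of
\[
\si^{-2}\nabla^2\eta,\quad\si^{-2}\eta,\quad\ct\mathsf A_1,\quad\mathsf A_1',\quad\si^{-1}\nabla\mathsf A_1,\quad\si^{-2}(\nabla^2\nu+\nu I).
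\]
The modes $\ell=1$ drop out of the last expression. They also drop out of $\mathsf A_1$, because $b=\ct\nu$ for them. Thus
\[
\mathsf A_1=\tfrac12\eta'-\nabla^sB^\perp-\si^{-2}\nabla^2\tilde z-n\ct\nabla^2\tilde\nu-\ct\nu_*I .
\]
So on $\{r\ge1\}$, $DK(h)$ is obtained from $\Xi$ by a differential operator in $\pa_r$ and $\si^{-1}\nabla$ whose coefficients are bounded with all derivatives.
Integrating by parts, we get $(\int\langle DK(h),\Theta_i\rangle)^2\le C_\Theta\int_{\operatorname{supp}\Theta_i}|\Xi|^2$.
The supports lie in $\{r\ge1\}$ and have bounded overlap, and $f\approx2^{-2ai}$ on the $i$-th one. Now (2) follows from \eqref{coer}.
\end{proof}

\subsection{Consequences for the Reduced Energy}
\begin{lemma}\label{taylor}
The quadratic form $Q$ is bounded in the norm $[h]+\|v\|$. As $\|h\|_*+\|v\|\to0$,
\begin{equation}\label{tay}
G(h,W+v)=-\int fS[g_h]\,dv_{g_h}+Q(h,v)+o(1)\big([h]^2+\|v\|^2\big).
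\end{equation}
Consequently, if $r_0$ is small, there is $C_1=C_1(n,\ga)$ such that
\begin{equation}\label{lower}
\cE(h)\ge-\int fS[g_h]\,dv_{g_h}-C_1[h]^2\qquad\text{for }\|h\|_*\le r_0 .
\end{equation}
If $DS(h)=0$, then $\inf_{\cD}Q(h,\cdot)$ is attained at some $v\in\cD_\perp$ with $\|v\|\le C[h]$.
\end{lemma}
\begin{proof}
The terms of degree $0$ and $1$ in $\cF$ vanish.
For $J_h$, the quadratic terms and the remainder are estimated by \eqref{dyad} and \eqref{hardy}.
For the term with $f$, use \eqref{Sh} and \eqref{fint}: the part of degree at least $j$ in $h$ contributes $O(\omega_i^j2^{-2ai})$ over $A_i$.
Finally, $\|W+v\|_h$ is the $L^{p+1}(\mr^n)$ norm of $e^{\tr h/(2p+2)}(W+v)$.
The square of this norm is $C^2$ near $W$, and $\|W\tr h\|_{L^{p+1}}\le C[h]$. This proves \eqref{tay} and the bound on $Q$.
The coercivity of $Q(0,\cdot)$ on $\cD_\perp$ then gives \eqref{lower}.

Let $DS(h)=0$. Proposition \ref{second} (1) shows that $\frac d{d\tau}G(\tau h,\Phi)$ vanishes at $\tau=0$ for $\Phi=W$.
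By invariance it also vanishes for all multiples, translates and dilates of $W$.
Differentiating in these parameters gives $Q(h,v+Z)=Q(h,v)$ for $Z\in\cZ$. The last claim follows from coercivity.
\end{proof}

\begin{lemma}\label{homog}
There is $c_1=c_1(n,\ga)>0$ with the following property.
Let $\sh$ be a symmetric matrix of homogeneous polynomials of degree $k$, where $1\le k\le a$, with $DS(\sh)=0$.
For large $R$ there is a perturbation $\sh_R$, equal to $\sh$ for $|x|\le R$ and to $0$ for $|x|\ge2R$, such that $\omega_i(\sh_R)\le C_{\sh}2^{ki}$, $DS(\sh_R)=0$, and
\[
\inf_{v\in\cD}Q(\sh_R,v)\le-2c_1\int_{\{|x|\le R\}}f|DK(\sh)|^2dv_{g_0}.
\]
\end{lemma}
\begin{proof}
By \eqref{Sh}, the operator $\cT=t^{-2}DS$ is
\[
\cT h=\pa_i\pa_jh_{ij}-\big(\Delta_{\bx}+\pa_t^2-nt^{-1}\pa_t\big)\tr h .
\]
It commutes with $\pa_1$ and $\pa_2$. Since $\cT\sh=0$, we have $\pa_t\tr\sh=0$ at $t=0$.
Integrate each monomial of $\sh$ in $x_1$ and $x_2$ to get a homogeneous $F$ with $\pa_1\pa_2F=\sh$.
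Then $\cT F$ is a polynomial killed by $\pa_1\pa_2$, so $\cT F=w_1+w_2$ with $\pa_2w_1=\pa_1w_2=0$.
Subtracting $(\pa_1^{-2}w_1-\pa_2^{-2}w_2)\operatorname{diag}(1,-1,0,\dots,0)$ from $F$, we achieve $\cT F=0$ and keep $\pa_1\pa_2F=\sh$.
Let $A$ be the matrix whose only nonzero entries are $A_{12}=A_{21}=1/2$. Then $\cT(wA)=\pa_1\pa_2w$ for every function $w$. Hence
\[
\sh_R=\pa_1\pa_2\big(\chi(x/R)F\big)-\cT\big(\chi(x/R)F\big)A
\]
satisfies $\cT\sh_R=0$ and has the stated support and size. It is smooth because $\pa_t\chi=\pa_t\tr F=0$ at $t=0$.

In the frame $t\pa_1,\dots,t\pa_n,t\pa_t$, the components of $DK(\sh)$ are homogeneous polynomials of degree $k$ divisible by $t$.
Fix a norm $\|\cdot\|'$ on the finite-dimensional space of such tensors, and finitely many tensors $\Theta$ whose pairings separate its points.
Replacing $\Theta$ by $\Theta_i$ multiplies the pairing by $2^{ki}$. So Proposition \ref{second} (2) gives
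\[
\inf Q(\sh_R,\cdot)\le-C^{-1}\|DK(\sh)\|'^{\,2}\sum_{1\le2^i\le R/C}2^{2(k-a)i}.
\]
By \eqref{fint}, the integral in the statement is at most $C\|DK(\sh)\|'^{\,2}\sum_{1\le2^i\le4R}2^{2(k-a)i}$.
The two sums are comparable for large $R$, and there are finitely many values of $k$.
\end{proof}

\section{Curvature Conditions}\label{sec_curv}
\subsection{Geometric Background}
\begin{lemma}\label{chart}
There is a smooth family of charts in which, for $1\le j\le n$, the Taylor term $h_j$ is orthogonal to the kernel of $DK$ in the space of homogeneous polynomial matrices of degree $j$, for a fixed inner product.
\end{lemma}
\begin{proof}
The level sets of $t$ in $g_h$ have shape operator $I-\frac t2e^{-h}\pa_te^h$.
By the Riccati and Codazzi equations, the components of $DK(h)$ with two normal indices and with one normal index are, up to sign,
\begin{equation}\label{radial}
\tfrac t2\big(\pa_th_{ij}-t\pa_t^2h_{ij}\big)\qquad\text{and}\qquad\tfrac{t^2}2\pa_t\big(\pa_ih_{jl}-\pa_jh_{il}\big).
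\end{equation}
Let $\sh$ be homogeneous of degree $j$ with $DK(\sh)=0$. By \eqref{radial}, $\sh=\sh(\bx,0)+t^2\nabla^2\phi$ for a homogeneous polynomial $\phi(\bx)$ of degree $j$.
The matrix $2\phi I+t^2\nabla^2\phi$ equals $-t^2\mathrm{Lie}_Vg_0$ for $V=t\phi\,\pa_t-\frac12t^2\nabla\phi$, so it lies in the kernel too.
Its difference with $\sh$ is independent of $t$. By the Gauss equation, this difference has zero linearized curvature on $\mr^n$.
By Saint-Venant's theorem it is $2\nabla^sV_0$ for a homogeneous polynomial vector field $V_0(\bx)$ of degree $j+1$. Hence
\[
\sh=2\phi I+t^2\nabla^2\phi+2\nabla^sV_0 .
\]

Now multiply the representative by $e^{2\phi}$ near $y$. The new geodesic defining function is $te^w$, where $2\pa_tw+t|dw|^2=0$ and $w=\phi$ at $t=0$.
So $w=\phi+O(|x|^{j+1})$, and the new tangential coordinates are $\bx-\frac12t^2\nabla\phi+O(|x|^{j+2})$.
This adds $2\phi I+t^2\nabla^2\phi+O(|x|^{j+1})$ to $h$. A change of coordinates on $M$ adds $2\nabla^sV_0+O(|x|^{j+1})$.
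We can therefore remove the kernel components of $h_1,\dots,h_n$ in turn. At each step $(\phi,V_0)$ can be chosen linearly in $h_j$, so the charts depend smoothly on the frame.
\end{proof}

We use these charts from now on. By Theorem \ref{thm1} and Proposition \ref{exp}, $g^+$ forces a minimizer if and only if $\ep^{-2a}\cE(h_{y,\ep})$ is unbounded below as $\ep\to0$, for one (equivalently, every) small $\delta$.

\subsection{Proof of Theorem \ref{thm2}}
\noindent\textsc{Step 1 (Existence).}
Take $c_1$ from Lemma \ref{homog}; if $a<1$, take $c_1=1$.
Let $k$ and $k'$ be the orders of vanishing at $y$ of $|K|$ and $S$, and put $q=\min\{2k,k'\}$.
By hypothesis $q\le2a$, and the term of degree $q$ of $S+c_1|K|^2$ is nonnegative.
As $S$ is a trace of $K$, we have $k\le k'$, so $k\le q<n$.
Lemma \ref{chart} then gives $h=h_k+O(|x|^{k+1})$, and $DK(h_k)\ne0$ is the leading term of $K$.

Put $\ell_\ep=\ep^q$ if $q<2a$, and $\ell_\ep=\ep^q|\log\ep|$ if $q=2a$.
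Since $\ep^{2a}=o(\ell_\ep)$, it suffices to prove that $\cE(h_{y,\ep})\le-C^{-1}\ell_\ep$. We will use
\begin{equation}\label{sum}
\sum_{1\le2^i\le CR}2^{-2ai}(\ep2^i)^j=o(\ell_\ep)\qquad\text{for }j>q .
\end{equation}
Let $S_q$ be the Taylor term of $S$ of degree $q$. The function $S$ is divisible by $t^{j_0}$, and the region $|x|\ge R$ contributes $O(\ep^{2a})$. So \eqref{fint} and \eqref{sum} give
\begin{equation}\label{Sint}
\int fS[g_{h_{y,\ep}}]\,dv_{g_{h_{y,\ep}}}=\ep^q\int_{\{|x|\le R\}}fS_q\,dv_{g_0}+o(\ell_\ep).
\end{equation}
For a nonzero homogeneous polynomial $F\ge0$ of degree $q$, we have $\ep^q\int_{\{|x|\le R\}}fF\,dv_{g_0}\ge C^{-1}\ell_\ep$ for small $\ep$, with $C$ independent of $\delta$.

Suppose first that $q<2k$. Then $S_q$ is nonnegative and nonzero, and $[h_{y,\ep}]^2=o(\ell_\ep)$ by \eqref{sum}. The claim follows from \eqref{Sint} and \eqref{tay} with $v=0$.

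Suppose next that $q=2k$. Then $k<k'$, so $DS(h_k)=0$. Moreover $S_q\ge-c_1|DK(h_k)|^2$.
Let $\sh_R$ be given by Lemma \ref{homog} for $\sh=h_k$, and let $v_R\in\cD_\perp$ minimize $Q(\sh_R,\cdot)$. By \eqref{sum} and Lemma \ref{taylor},
\[
[h_{y,\ep}-\ep^k\sh_R]^2=o(\ell_\ep),\qquad[h_{y,\ep}]^2+\|\ep^kv_R\|^2\le C\ell_\ep
\]
for small $\ep$, with $C$ independent of $\delta$. In the first estimate the region $|x|\approx R$ contributes $O(\ep^{2a})$.
Now \eqref{tay} with $v=\ep^kv_R$, Lemma \ref{homog} and \eqref{Sint} yield
\[
\cE(h_{y,\ep})\le-c_1\ep^q\int_{\{|x|\le R\}}f|DK(h_k)|^2dv_{g_0}+\eta_\delta\ell_\ep+o(\ell_\ep),
\]
where $\eta_\delta\to0$ as $\delta\to0$. Fixing $\delta$ small proves (1).

\medskip\noindent\textsc{Step 2 (Non-existence).}
Write $K_\ep$, $S_\ep$ and $dv_\ep$ for the quantities associated with $g_{h_{y,\ep}}$, and put $\Gamma(\varrho)=\sum_{j=1}^n|h_j|\varrho^j$.
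In this step $C_0$ denotes constants that depend only on $n$ and $\ga$.
Let $\Omega$ be the Euclidean ball with center $(0,1/2)$ and radius $1/8$. For $\varrho\le\delta$ we have on $\Omega$
\[
K[g_{h(\varrho\,\cdot)}]=DK\Big(\sum_{j=1}^n\varrho^jh_j\Big)+O\big(\varrho\Gamma(\varrho)+\varrho^{n+1}\big).
\]
By Lemma \ref{chart}, the sum lies in a fixed finite-dimensional space on which $DK$ is injective. Hence, for small $\delta$ and $1\le2^i\le R$,
\[
\Gamma(\ep2^i)^2\le C_0\int_{2^i\Omega}|K_\ep|^2dv_\ep+C(\ep2^i)^{2n+2}.
\]
The sets $2^i\Omega$ are disjoint, and $f\approx2^{-2ai}$ on $2^i\Omega$.
Furthermore $\omega_i(h_{y,\ep})\le C_0\Gamma(\ep2^i)+C(\ep2^i)^{n+1}$, this quantity vanishes for $2^i>16R$, and $\Gamma(2\varrho)\le2^n\Gamma(\varrho)$. Summing over $i$, we get
\[
[h_{y,\ep}]^2\le C_0\int_{\{|x|\le R\}}f|K_\ep|^2dv_\ep+C\ep^{2a}.
\]
Set $c_2=C_0C_1$, with this $C_0$ and with $C_1$ from \eqref{lower}.
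Since $S+c_2|K|^2=O(\rho^{j_0})$ in any case, we may assume that $N>2\ga$ in the hypothesis of (2).
Then \eqref{lower} and \eqref{fint} give, uniformly in $y$,
\[
\cE(h_{y,\ep})\ge-\int_{\{|x|\le R\}}f\big(S_\ep+c_2|K_\ep|^2\big)dv_\ep-C\ep^{2a}\ge-C\ep^NR^{N-2a}-C\ep^{2a}\ge-C\ep^{2a}.
\]
This proves (2). \qed

\subsection{Proofs of the Corollaries}
\begin{proof}[Proof of Corollary \ref{cor1}]
If \eqref{flat} holds, smoothness gives $|S|+|K|^2=O(\rho^{\lfloor2a\rfloor+1})$, and Theorem \ref{thm2} (2) applies.
Otherwise the nonnegative function $S+c_1|K|^2$ has a nonzero derivative of order at most $2a$ at some point of $M$.
Its first nonzero Taylor term there is nonnegative, and Theorem \ref{thm2} (1) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We always have $|K|=O(\rho)$. So (1) follows from \eqref{ES} and Theorem \ref{thm2}, as $n-2\ga>1$.

In (2) and (3) we have $H=0$. By the Riccati equation, the components of $K$ with two normal indices are $\pm\rho\pi+O(\rho^2)$.
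So in (2), the function $S+c_1|K|^2$ begins at a non-umbilic point with a positive multiple of $\rho^2$, while $S+c_2|K|^2=O(\rho^2)$ everywhere.
One of the two parts of Theorem \ref{thm2} applies, according to whether $2\le n-2\ga$ or not.

In (3) we have $\pi=0$, so $|K|=O(\rho^2)$. By the Gauss equation, the totally trace-free part of the tangential components of $K$ is $\rho^2$ times the Weyl tensor of $\hh$, up to $O(\rho^3)$.
The same argument applies with $\rho^4$ in place of $\rho^2$.
\end{proof}

This recovers cases (a), (b) and (d) of Theorem \ref{thmB}.
In case (c), we have $\pi=0$, and the Bianchi identity gives $\pa_\rho R[\bg]=2R_{\rho\rho;\rho}[\bg]$ on $M$.
Then \eqref{ES} yields $S=(2-n)R_{\rho\rho;\rho}[\bg]\rho^3+O(\rho^4)$, while $|K|^2=O(\rho^4)$. So Theorem \ref{thm2} (1) applies with degree $3$.

\appendix
\section{Inequalities for the Radial Bubble}\label{app}
Since $(\si^nU')'=-\lambda\si^nU$, we have $U'<0$ for $r>0$. Put $w=\si^nU'^2$ and $\theta=\tanh(r/2)$. Then
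\[
\ct=\theta+\si^{-1},\qquad\theta^{-1}=\ct+\si^{-1},\qquad\theta'=\theta/\si=\tfrac12(1-\theta^2),\qquad2\ct\theta=1+\theta^2 .
\]
Let $\iota=1$ if $\ga\le1/2$ and $\iota=0$ if $\ga>1/2$, and set $b=\iota\theta-n/\si$.

\begin{lemma}\label{ricc}
\textnormal{(1)} There is a constant $C_*<n(n-1+\iota)^2/(n-1)$ such that $U'^2\le C_*\theta^2f$.

\smallskip\noindent\textnormal{(2)} Every $P\in C_c^\infty(0,\infty)$ satisfies
\[
\int_0^\infty\frac{\si^2P'^2}w\,dr\ge\int_0^\infty\frac{\si^2(P'+bP)^2+nP^2}w\,dr .
\]
\end{lemma}
\begin{proof}
\textsc{Step 1 (A Riccati comparison).}
The function $Y=-2\lambda U/U'$ solves $Y'=-2\lambda+n\ct Y-Y^2/2$. The function $(n+1)/\theta$ solves the same equation with $\ga=1/2$.
Their difference $D=(n+1)/\theta-Y$ is $O(r)$ at $0$. With $D_1=\theta-D$, we compute
\[
D'+\Big(\theta+\frac{n+2}\si-\frac D2\Big)D=\frac{1-4\ga^2}2,\qquad
D_1'+\Big(\frac{n+2}\si+\frac{D_1}2\Big)D_1=2\ga^2+\frac{(n+2)\theta}\si .
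\]
Regard these as linear equations. Their integrating factors vanish at $0$, so each solution has the sign of its right side. Thus
\begin{equation}\label{D}
0\le D\le\theta\quad\text{if }\ga\le1/2,\qquad D\le0\quad\text{if }\ga>1/2 .
\end{equation}

\noindent\textsc{Step 2 (Proof of (1)).}
Let $f_1=U'^2/(C_*\theta^2)$. Since $2U''/U'=Y-2n\ct$, we have $f_1'/f_1=-(n-1)\theta-D$.
By \eqref{f}, the inequality $f_1-\ct f_1'\le f-\ct f'$ is equivalent to
\begin{equation}\label{alg}
n\big(n+1+(n-1)\theta^2+2\ct D\big)\le C_*\Big(\theta^2+\frac{(n+1-\theta D)^2}{n^2-4\ga^2}\Big).
\end{equation}
It implies $f_1\le f$, because $(f-f_1)/\cosh r$ is then nonincreasing and tends to $0$.

If $\ga\le1/2$, take $C_*=n(n+1)<n^3/(n-1)$. By \eqref{D}, the left side of \eqref{alg} is at most $n(n+2+n\theta^2)$. The right side is at least
\[
n(n+1)\Big(1+\theta^2+\frac{2(1-\theta^2)}n\Big)\ge n\big(n+3+(n-1)\theta^2\big)\ge n(n+2+n\theta^2).
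\]
If $\ga>1/2$, the left side is at most $n(n-1)\big(\theta^2+\frac{(n+1)^2}{n^2-1}\big)$. The right side is at least $C_*\big(\theta^2+\frac{(n+1)^2}{n^2-4\ga^2}\big)$.
As $4\ga^2>1$ and $\theta\le1$, some $C_*<n(n-1)$ works.

\medskip\noindent\textsc{Step 3 (Proof of (2)).}
Integration by parts gives
\[
\int\frac{\si^2P'^2}w=\int\frac{\si^2(P'+bP)^2+VP^2}w,\qquad V=\si^2\Big(b'+b\Big(2\ct-\frac{w'}w-b\Big)\Big).
\]
Here $2\ct-w'/w=\theta-n/\si+D$.
If $\iota=1$, then $V=n+(n+1)\theta\si+\si(\theta\si-n)D$. If $\iota=0$, then $V=n-n\si D$. In both cases \eqref{D} gives $V\ge n$.
\end{proof}

\begin{lemma}\label{ode}
There is $\delta_0=\delta_0(n,\ga)>0$ with the following property.
Let $L>n$, and let $\hz$ be smooth on $[0,\infty)$ with $|\hz|+|\hz'|=O(e^{-r})$. Then
\[
\inf_\zeta\int_0^\infty w\Big[(\zeta'-(n-1)\hz)^2+\frac{L-n}{\si^2}\zeta^2\Big]dr\le(1-\delta_0)\,n(n-1)\Big(1-\frac nL\Big)\cN(\hz),
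\]
where $\zeta$ ranges over the smooth functions that are constant near $0$ and constant near $\infty$.
\end{lemma}
\begin{proof}
The infimum is the squared distance in $L^2(w\,dr)^2$ from $((n-1)\hz,0)$ to the space of pairs $(\zeta',\sqrt{L-n}\,\zeta/\si)$.
An element of the orthogonal complement has the form $(P/w,\ \si P'/(w\sqrt{L-n}))$.
Since $w/\si^2$ is integrable, so is $P'$. Since $\zeta(0)$ and $\zeta(\infty)$ are arbitrary, $P(0)=P(\infty)=0$. Therefore the infimum equals
\[
\sup_P\frac{(n-1)^2\big(\int\hz P\big)^2}{\mathcal Q(P)},\qquad\mathcal Q(P)=\int\frac1w\Big(P^2+\frac{\si^2P'^2}{L-n}\Big).
\]
We have $\si^2/w\approx r^{-n}$ near $0$ and $\si^2/w\approx e^{(2-2\ga)r}$ near $\infty$. By Hardy's inequality at both ends, we may restrict the supremum to $P\in C_c^\infty(0,\infty)$.

For such $P$, the identities $(1/\theta)'=-1/(\theta\si)$ and $\si^{-1}+(n-1)\ct+b=(n-1+\iota)\theta$ give
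\[
(n-1+\iota)\int\hz P=\int\frac1\theta\Big[\big(\hz'+(n-1)\ct\hz\big)P+\hz\,(P'+bP)\Big].
\]
By the Cauchy--Schwarz inequality and both parts of Lemma \ref{ricc}, the square of the right side is at most
\[
\int\frac w{\theta^2}\Big[\frac{(\hz'+(n-1)\ct\hz)^2}L+\frac{\hz^2}{\si^2}\Big]\cdot\int\frac{LP^2+\si^2(P'+bP)^2}w\le\frac{C_*}L\,\cN(\hz)\cdot(L-n)\,\mathcal Q(P).
\]
The lemma follows with $1-\delta_0=(n-1)C_*/(n(n-1+\iota)^2)<1$.
\end{proof}

\end{document}
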